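# A short proof that Reed–Solomon codes over linear-size alphabets meet the rack-aware cut-set bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main claim of Jin, Luo and Xing (2019) is that explicit Reed–Solomon codes with alphabet size linear in the length meet the rack-aware cut-set bound. We prove this from Lagrange interpolation and one Vandermonde system, for every fixed number of racks, every dimension and every repair degree. The same interpolation identity gives their general construction theorem in a few lines, and gives a one-line repair formula for full-length codes with four racks.

Their three explicit families cannot be proved as printed, because the statements are false in general. We prove every true case and show that all other cases fail, even for nonlinear repair. All positive results are proved in Section 2, which is independent of the refutation in Section 3.

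## 1. Setting and results

### 1.1 The model

Let $p$ be a prime power, $q=p^t$ and $K=\mathbb F_q$. The *racks* are disjoint sets $A_1,\dots,A_r\subseteq K$ of size $u$, and the length is $n=ru$. A Reed–Solomon (RS) codeword is a polynomial $f\in K[X]$ of degree less than $k$. Node $x$ stores $f(x)$.

Suppose a node $\alpha$ of the *host* rack $A_s$ fails. The other symbols of $A_s$ are available at no cost. A set $S$ of $d$ other racks acts as *helpers*. Helper $i$ sends a function of its own contents that takes $N_i$ values, and $f(\alpha)$ must be recovered for every $f$. The *bandwidth* is $\sum_{i\in S}\log N_i$. Throughout,

$$m=\lfloor k/u\rfloor,\qquad m\le d\le r-1,\qquad \sigma=d-m+1 .$$

For $m\ge1$, the rack-aware cut-set bound [6] says that the bandwidth is at least $(d/\sigma)\log q$. We call a repair *optimal* if its bandwidth is at most this number. When $m=0$, the survivors in the host rack already determine $f$.

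A *good polynomial* [11] is a polynomial $g$ of degree $u$ that takes a constant value $y_i$ on each $A_i$. We call $y_i$ the *label* of the rack. The labels are distinct, because $g-y_i$ has at most $u$ roots.

For an $\mathbb F_p$-subspace $V\subseteq K$, put $L_V=\prod_{z\in V}(X-z)$. We use the textbook fact that $L_V$ has the form $\sum_j\gamma_jX^{p^j}$ [9, Theorem 3.52]. Its roots are simple, so $\gamma_0\neq0$.

### 1.2 Previous results

Guruswami and Wootters [5] characterized linear repair through traces and dual codewords. Dau and Milenkovic [2] combined this with the polynomials $L_V$. Tamo, Ye and Barg [12] constructed RS codes meeting the cut-set bound for $u=1$. Chen and Barg [1] extended that construction to racks, with an alphabet far larger than the length.

Jin, Luo and Xing [7] claimed alphabet size $O(n)$. They develop a trace framework (their Theorem 3.1), deduce a general construction (Theorem 5.2), and apply it to three families by "degree descent" modulo $X^q-X$ (Theorems 5.3–5.5). Section 3.4 identifies an error in the last step.

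Yang, Cai and Tang [13] later used division by a good polynomial to reduce rack-aware repair to the repair of a short RS code evaluated at the labels. To reach the cut-set bound this way, one needs an optimally repairable short code.

The known general constructions of such codes use the trace characterization together with a *splitting subspace*, that is, a subspace $U$ with $K=U\oplus yU\oplus\dots\oplus y^{\sigma-1}U$. This subspace is built under a congruence condition in [12], and by basis transformations in Qiu, Fang, Xia and Fu [10]. The shortest proof we know, due to Li [8], obtains it by quoting a theorem of Aggarwal and Ram.

### 1.3 Results

The first theorem is the main claim of [7], for all parameters.

**Theorem 1.** Let $r\ge2$, let $e_1,\dots,e_r\ge2$ be pairwise coprime with product $e$, and let $t$ be any multiple of $e$. There are $r$ explicit racks in $K$ of size $u=q/p^{r-1}$, so that

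$$q=\frac{p^{r-1}}{r}\,n,$$

with the following property. Whenever $\sigma\le\min_i e_i$ and $\sigma\mid t/e$, every node has an explicit optimal linear repair from any $d$ other racks.

In particular, if all $e_i\ge r-1$ and $t$ is a multiple of $e\,(r-1)!$, the same racks work for all $k$ and $d$ with $1\le m\le d\le r-1$.

The second is the general construction of [7], at full strength.

**Theorem 2** ([7, Theorem 5.2]). Let $g$ be a good polynomial vanishing on $A_s$, and let $V\subseteq K$ be an $\mathbb F_p$-subspace of dimension $\ell$. Suppose that, for every $\eta$ in some $\mathbb F_p$-basis of $K$, the polynomial

$$h_\eta=\frac{L_V(\eta g)}{g}\bmod (X^q-X)$$

has degree at most $u(d+1)-k-1$. Then every node of $A_s$ can be repaired from any $d$ other racks with bandwidth at most $d(t-\ell)\log p$.

Theorems 5.3, 5.4 and 5.5 of [7] assert optimal repair for the following three families. In each, the racks are the fibres of $g$ over the label set $Y$, and $r=|Y|$, $d=r-1$. Each assumes $\sigma=t/(t-\ell)$ for an integer $0<\ell<t$. Hence $\sigma\ge2$ and $\sigma\mid t$.

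| Family | $g$ | $Y$ | $n$ | Further hypotheses |
|---|---|---|---|---|
| I | $\mathrm{Tr}_{K/\mathbb F_{p^2}}$ | $\mathbb F_{p^2}$ | $q$ | $t>2$ even, $k\le q-p^{t-1}+p^{t-2}-1$ |
| II | $X^{(q-1)/(p^a-1)}$ | $\mathbb F_{p^a}^*$ | $q-1$ | $a\mid t$, $t-\ell<a<t$, $k\le\frac{(q-p^\ell)(q-1)}{q-p^{t-a}}-1$ |
| III | $(\mathrm{Tr}_{K/\mathbb F_{p^a}})^v$ | $\{y^v:y\in\mathbb F_{p^a}^*\}$ | $q-p^{t-a}$ | $pa\mid t$, $v<p$, $v\mid p^a-1$, $k\le q-vp^{t-1}-1$ |

**Theorem 3.** Consider a code in one of these families.

**(a)** If $m\le1$, or if the code is in family I with $p=m=2$, then every node has an explicit optimal linear repair.

**(b)** In every other case, no node has an optimal repair, linear or not.

Part (a) contains all of [7, Theorem 5.3] for $p=2$. Thus full-length codes ($n=q$) with four racks and rate approaching $3/4$ do meet the bound. Choosing different racks does not rescue any of the three printed theorems (Section 3.3).

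### 1.4 What is new

The main simplification is the repair rule (3): each helper sends a sum of Frobenius twists, and the host solves a Vandermonde system. The proofs of Theorems 1 and 3(a) need no characterization of linear repair, no dual bases, no splitting subspace and no degree descent. They do not use Theorem 2 either. To our knowledge, this rule for RS codes, the classification in Theorem 3, and Proposition 8 are new.

Several ingredients are borrowed.

- Lemma 4 is a dual form of the reduction in [13].
- Labels of coprime degrees come from [12]; see also [4, 8].
- Summing coordinates and then solving a Vandermonde system is modelled on the array codes of Ye and Barg [14].
- Our proof of Theorem 2 condenses the trace argument of [2, 5, 7].

The ratio $q/n$ in Theorem 1 depends on $p$ and $r$. We do not claim an absolute constant when the number of racks grows and $m\ge2$.

## 2. Proofs of the positive results

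### 2.1 One sum per rack

Fix the host $s$ and the helper set $S$, and let $A$ be the union of these $d+1$ racks. Put

$$w_x=\prod_{x'\in A\setminus\{x\}}(x-x')^{-1},\qquad c_i=\sum_{x\in A_i}w_xf(x).$$

Helper $i$ can compute $c_i$. Since $w_\alpha\ne0$ and the host knows its surviving symbols, **it suffices to recover $c_s$**.

**Lemma 4.** If $\deg h\le u(d+1)-k-1$ and $h$ takes a constant value $h_i$ on $A_i$ for each $i\in S\cup\{s\}$, then

$$\sum_{i\in S\cup\{s\}}h_ic_i=0. \tag{1}$$

*Proof.* The sum equals $\sum_{x\in A}w_xh(x)f(x)$. By Lagrange interpolation on $A$, this is the coefficient of $X^{|A|-1}$ in $hf$. But $\deg(hf)\le|A|-2$. ∎

Since $k\le(m+1)u-1$, we may take $h=g^\nu$ for any good polynomial $g$ and any $\nu\le d-m$. This gives

$$\sum_{i\in S\cup\{s\}}y_i^{\nu}c_i=0\qquad(0\le\nu<\sigma). \tag{2}$$

### 2.2 Proof of Theorem 1

Let $E=\mathbb F_{p^e}\subseteq K$, and choose $y_i\in E$ of degree $e_i$ over $\mathbb F_p$. Take any racks that have a good polynomial with these labels. For example, the fibres of $\mathrm{Tr}_{K/E}$ over the $y_i$ will do. They have size $q/p^e$, which already gives $q=O(n)$ as $t\to\infty$.

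**The repair.** Let $\varphi(z)=z^{p^{e/e_s}}$. This automorphism of $E$ fixes $y_i$ for $i\ne s$, because $e_i\mid e/e_s$. By coprimality, $\varphi^j$ fixes $y_s$ only when $e_s\mid j$. Since $\sigma\le e_s$, the elements $\varphi^j(y_s)$ for $0\le j<\sigma$ are distinct.

Using an $E$-basis, identify $K$ with $M^\sigma$, where $M=E^{t/(e\sigma)}$. Let $\varphi$ act on $M$ coordinatewise, and write $c_i=(c_{i,0},\dots,c_{i,\sigma-1})$. Helper $i$ sends

$$\mu_i=\sum_{j=0}^{\sigma-1}\varphi^j(c_{i,j})\in M. \tag{3}$$

This costs $(\log q)/\sigma$ per helper, as required.

The coefficients of (2) lie in $E$, so (2) holds in each of the $\sigma$ components. Apply $\varphi^j$ to component $j$ and add over $j$:

$$\sum_{j=0}^{\sigma-1}\varphi^j(y_s)^{\nu}\,\varphi^j(c_{s,j})=-\sum_{i\in S}y_i^{\nu}\mu_i\qquad(0\le\nu<\sigma).$$

This is a Vandermonde system in the distinct elements $\varphi^j(y_s)$. It determines every $\varphi^j(c_{s,j})$, and hence $c_s$.

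**The stated rack size.** This last step only improves the constant. Let $U\subseteq K$ be an $\mathbb F_p$-subspace of dimension $r-1$ containing all $y_i-y_1$. Put $W=L_U(K)$, a subspace with $q/p^{r-1}$ elements.

The polynomial $L_W\circ L_U$ is monic of degree $q$ and vanishes on $K$, so it equals $X^q-X$. Since $L_U$ commutes with $X^q-X$ under composition,

$$L_U\circ L_W\circ L_U=(X^q-X)\circ L_U .$$

Cancelling $L_U$ on the right gives the classical identity $\prod_{y\in U}(L_W-y)=X^q-X$. So $g=L_W+y_1$ has degree $u=q/p^{r-1}$ and takes each value $y_i$ exactly $u$ times on $K$. Take these fibres as the racks. ∎

### 2.3 Proof of Theorem 2

Write $L=L_V=\sum_j\gamma_jX^{p^j}$ and $\mathrm{Tr}=\mathrm{Tr}_{K/\mathbb F_p}$. The polynomial $h_\eta$ equals $\gamma_0\eta$ on $A_s$, and it equals $L(\eta y_i)/y_i$ on $A_i$ for $i\ne s$. So (1) gives

$$\mathrm{Tr}(\eta\gamma_0c_s)=-\sum_{i\in S}\mathrm{Tr}\bigl(L(\eta y_i)\,c_i/y_i\bigr).$$

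Helper $i$ sends $\mathrm{Tr}(zc_i/y_i)$ for $z$ in a basis of $L(K)$, which has dimension $t-\ell$. These values determine the right side for every $\eta$ in the given basis of $K$. The trace form is nondegenerate and $\gamma_0\ne0$, so they determine $c_s$. ∎

### 2.4 Proof of Theorem 3(a)

If $m=0$, no message is needed.

If $m=1$, then $\sigma=d$. For $i\in S$, the polynomial $P=\prod_{j\in S\setminus\{i\}}(X-y_j)$ has degree less than $\sigma$. So (2) gives $P(y_s)c_s+P(y_i)c_i=0$, with $P(y_s)\ne0$. Every helper can therefore compute $c_s$. Each sends a different block of $t/d$ of its coordinates over $\mathbb F_p$.

Now take family I with $p=m=2$, so that $\sigma=2$. Subtract a constant from $g$ so that the host has label $0$, and index the racks by their labels in $\mathbb F_4$. Then (2) reads

$$c_0=\sum_{y\ne0}c_y,\qquad \sum_{y\ne0}yc_y=0 .$$

Identify $K$ with $\mathbb F_4^{t/2}$, and let a bar denote coordinatewise squaring. Helper $y$ sends $\mu_y=c_y/y+\overline{c_y/y}$. This vector lies in $\mathbb F_2^{t/2}$, so it costs $(\log q)/2$. Since $y/\bar y=\bar y$ in $\mathbb F_4^*$,

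$$\sum_{y\ne0}y\mu_y=\sum_{y\ne0}c_y+\overline{\sum_{y\ne0}yc_y}=c_0 . \qquad ∎$$

This completes the proofs of all the positive results.

## 3. The remaining cases are false

Messages in this section are arbitrary functions. Put $P_i=\prod_{x\in A_i}(X-x)$, $P_T=\prod_{i\in T}P_i$ and $Q=P_s/(X-\alpha)$.

### 3.1 Consequences of optimality

We begin with the standard equality case of the cut-set argument [3].

**Lemma 5.** Let $m\ge2$. In an optimal repair, every $N_i$ equals $N:=q^{1/\sigma}$. Moreover, fix a codeword $f$ and a set $T\subset S$ of size $m-1$. As $\lambda$ ranges over $K$, the codewords $f+\lambda QP_T$ produce each of the $N^\sigma$ tuples of messages from $S\setminus T$ exactly once.

*Proof.* We have $\deg(QP_T)=mu-1<k$. These $q$ codewords agree on the host survivors and on the racks in $T$, and they differ at $\alpha$. So their message tuples on $S\setminus T$ differ, and $\prod_{i\in S\setminus T}N_i\ge q$.

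Multiplying over all $T$ gives $\prod_{i\in S}N_i\ge q^{d/\sigma}$. Optimality therefore forces equality for every $T$. Since $1\le\sigma<d$, all the $N_i$ are equal. ∎

For a set $Y$ of labels, the *short code* is the RS code of dimension $m$ evaluated on $Y$, with one node per rack.

**Lemma 6.** Let $m\ge1$, and let $G,D$ be polynomials of degree at most $u$. Suppose that $D$ has no zero on the racks and that $G/D$ takes distinct constant values $y_i$ on the $A_i$. If some node of $A_s$ has an optimal repair, then so does $y_s$ in the short code.

*Proof.* For $\deg F<m$, apply the repair to $f=Q\,D^{m-1}F(G/D)$, a polynomial of degree at most $mu-1$. The host survivors are zero. The contents of rack $i$ depend only on $F(y_i)$, and $f(\alpha)$ is a fixed nonzero multiple of $F(y_s)$. ∎

Let $\Gamma(Y)$ be the field generated over the prime field by the cross-ratios of quadruples of distinct points of $Y$. If $|Y|\ge5$ and $y\ne y'$ lie in $Y$, then $\Gamma(Y)$ is a compositum:

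$$\Gamma(Y)=\Gamma(Y\setminus\{y\})\cdot\Gamma(Y\setminus\{y'\}). \tag{4}$$

Indeed, send three other points of $Y$ to $0,1,\infty$ by a Möbius map. Each of the three fields is then generated by the images of its remaining points.

Part (b) of the next lemma is known. It builds on the stabilizer argument of [12] and appears in [4, 8] for linear repair. Li [8] extends it to nonlinear repair. We include a proof, which also treats dimension two.

**Lemma 7.** Let $m\ge2$, $\sigma\ge2$ and $|Y|=d+1$. Suppose that $y_s$ has an optimal repair in the short code.

**(a)** If $m=2$, the elements $z_i=1/(y_i-y_s)$, $i\in S$, are affinely independent over the prime field.

**(b)** If $m\ge3$, then $\Gamma(Y\setminus\{y_s\})\ne\Gamma(Y)$.

*Proof.* Number the helpers $1,\dots,d$. Replace $F(X)$ by $Z^{m-1}F(y_s+1/Z)$ and rescale the stored symbols. Helper $i$ now sends a message $\mu_i(F(z_i))$, and the host recovers the *top coefficient* of $F$, meaning that of $Z^{m-1}$. By Lemma 5, each fibre of $\mu_i$ has $q/N$ elements.

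Call two polynomials of degree less than $m$ *equivalent* if all their messages agree. Fix $F$ and any $m-1$ helpers. Exactly $(q/N)^{m-1}$ polynomials share with $F$ its top coefficient and those $m-1$ messages, and they include the class of $F$. There are at most $N^d$ classes, and $N^d(q/N)^{m-1}=q^m$. Every class therefore has the full size $(q/N)^{m-1}$, which proves:

> $(*)$ Two polynomials with the same top coefficient and the same messages at $m-1$ helpers are equivalent.

Let $B_i$ be the fibre of $\mu_i$ containing $0$. Take helpers $i\ne j$ and a set $T$ of $m-2$ other helpers, and put $R_T=\prod_{i'\in T}(Z-z_{i'})$. Given $b\in B_i$, choose $F$ with $F(z_i)=b$ and $F(z_j)=0$. By $(*)$, the polynomials $F$ and $F+\lambda R_T$ give the same message at $i$ if and only if they do so at $j$. Hence

$$(B_i-b)/R_T(z_i)=B_j/R_T(z_j). \tag{5}$$

The right side does not depend on $b$. So $B_i-b=B_i$ for all $b\in B_i$, and $B_i$ is an additive subgroup of index $N$.

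**(a)** Here $R_T=1$, so all the $B_i$ equal one subgroup $B$. Consider the additive map

$$K\to(K/B)^\sigma,\qquad \lambda\mapsto\bigl(\lambda(z_i-z_1)+B\bigr)_{i=2}^d .$$

If $\lambda$ is in the kernel, then $\lambda(Z-z_1)$ is equivalent to $0$, so $\lambda=0$. Both sides have $q$ elements, so the map is onto. A nontrivial relation among the $z_i-z_1$ over the prime field would confine its image to a proper subgroup.

**(b)** By (5), the $B_i$ are nonzero scalar multiples of one another. So $\Lambda=\{\lambda\in K:\lambda B_i\subseteq B_i\}$ does not depend on $i$. It is a subring of $K$, hence a field.

Take four distinct helpers $i,j,i',j'$ and a set $T_0$ of $m-3$ others. This is possible because $d\ge m+1$. Comparing (5) for $T_0\cup\{i'\}$ and $T_0\cup\{j'\}$ gives

$$\frac{(z_j-z_{i'})(z_i-z_{j'})}{(z_i-z_{i'})(z_j-z_{j'})}\in\Lambda .$$

Thus $\Gamma(Y\setminus\{y_s\})\subseteq\Lambda$.

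Suppose that $\Gamma(Y)\subseteq\Lambda$ as well. Since $y_s$ corresponds to $Z=\infty$, all the ratios $(z_i-z_1)/(z_2-z_1)$ lie in $\Lambda$. So do the ratios $R_T(z_j)/R_T(z_i)$, and (5) shows that all the $B_i$ equal one subgroup $B$. As $\sigma\ge2$, there is a nonzero $b\in B$. Then

$$b\left(\frac{Z-z_1}{z_2-z_1}\right)^{m-1}$$

is equivalent to $0$ but has nonzero top coefficient, a contradiction. ∎

### 3.2 Proof of Theorem 3(b)

Suppose that $m\ge2$ and some node has an optimal repair. By Lemma 6 with $G=g$ and $D=1$, Lemma 7 applies. Note that $r=m+\sigma\ge m+2$.

*Case $m\ge3$.* In each family, $Y$ is an additive or multiplicative group. Translations or scalings therefore act transitively on $Y$, and they preserve cross-ratios. So the fields $\Gamma(Y\setminus\{y\})$ all coincide. By (4) they equal $\Gamma(Y)$, contradicting Lemma 7(b).

*Case $m=2$, family I, $p\ge3$.* The $p^2-1$ points $z_i$ lie in $\mathbb F_{p^2}$, whose dimension over the prime field is at most $\log_2p^2<p^2-2$. This contradicts Lemma 7(a).

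*Case $m=2$, families II and III.* Here $Y=\langle\zeta\rangle$ is cyclic of order $r\ge4$, and by scaling we may take $y_s=1$. The function $z(y)=1/(y-1)$ satisfies $z(y)+z(1/y)=-1$, so

$$z(\zeta)+z(\zeta^{-1})-z(\zeta^2)-z(\zeta^{-2})=0 .$$

This affine relation is nontrivial because $\zeta\notin\{\zeta^{-1},\zeta^2,\zeta^{-2}\}$. It contradicts Lemma 7(a). ∎

### 3.3 Other choices of racks

The racks in [7] are specified only in the proofs, so the statements could be read as allowing any partition into racks. They are false under that reading too.

**Proposition 8.** Let the racks be arbitrary, and let $k=(m+1)u-1$, $m\ge3$, $d=r-1$ and $\sigma\ge2$. If every node has an optimal repair, then the degree of $K$ over its prime field has at least $r$ distinct prime factors.

*Proof.* Fix a failed node $\alpha\in A_s$, a helper $i$, and a set $T\subseteq S\setminus\{i\}$ of size $m-1$. Let $f$ be a codeword and let $\deg h\le u-2$. Then $f+P_sP_Th$ is a codeword. By Lemma 5, its messages on $S\setminus T$ agree with those of some $f+\lambda QP_T$. These two codewords also agree on the racks in $T$ and on the host survivors. So they agree at $\alpha$, which forces $\lambda=0$.

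Thus the message of rack $i$, as a function on $K^{A_i}$, is invariant under translation by the hyperplane

$$\{(P_sP_Th)|_{A_i}:\deg h\le u-2\}.$$

The message is not constant, and two distinct hyperplanes sum to $K^{A_i}$. So this hyperplane does not depend on $T$. By Lagrange interpolation, it has the normal vector $\bigl(1/(P_sP_TP_i')(x)\bigr)_{x\in A_i}$, where $P_i'$ is the derivative. Hence $P_T/P_{T'}$ is constant on $A_i$ for any two choices $T,T'$.

Given distinct racks $i,j,j'$, choose the host outside them, and choose $T,T'$ differing only by exchanging $j$ and $j'$. This is possible because $d\ge m+1$. It follows that $P_j/P_{j'}$ is constant on $A_i$.

In particular, for $i\ge3$ we have $P_1=\kappa_iP_2$ on $A_i$. Here $\kappa_i\ne1$, since $P_1-P_2$ is nonzero of degree less than $u$. Put $G=P_1$ and $D=P_1-P_2$. Then $D$ has no zero on the racks, and $G/D$ takes the values $0$, $1$ and $\kappa_i/(\kappa_i-1)$ on $A_1$, $A_2$ and $A_i$ respectively. These values are distinct, since each $G-yD$ is nonzero of degree at most $u$. Let $Y$ be the set of these values.

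By Lemmas 6 and 7, each of the $r$ degrees $[\Gamma(Y):\Gamma(Y\setminus\{y\})]$ exceeds $1$. They are pairwise coprime: if a prime $\pi$ divided two of them, both fields would lie in the unique subfield of index $\pi$ in $\Gamma(Y)$, contradicting (4). Each divides the degree of $K$ over its prime field. ∎

The following parameters satisfy all the hypotheses of [7]. The field degrees are $4$, $4$ and $22$, so Proposition 8 rules them out for every choice of racks.

| Family | Parameters | $u$ | $r$ | $k$ | $m$ |
|---|---|---|---|---|---|
| I | $p=3,\ t=4,\ \ell=3$ | $9$ | $9$ | $53$ | $5$ |
| II | $p=3,\ t=4,\ a=2,\ \ell=3$ | $10$ | $8$ | $49$ | $4$ |
| III | $p=11,\ t=22,\ a=1,\ v=2,\ \ell=11$ | $2\cdot11^{21}$ | $5$ | $4u-1$ | $3$ |

Proposition 8 also shows that, for $r\ge5$, the $r$ coprime factors of the field degree in Theorem 1 are unavoidable in any result covering all $k$ and $d$.

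### 3.4 The error in the degree descent

The proof of [7, Theorem 5.3] asserts that $\deg h_\eta=(p-1)u$. Before reduction,

$$L_V(\eta g)/g=\sum_{j=0}^{\ell}\gamma_j\eta^{p^j}g^{p^j-1}.$$

Here $g$ takes values in $\mathbb F_{p^2}$. Modulo $X^q-X$, the power $g^{p^j-1}$ reduces to $g^{p-1}$ for odd $j$. For even $j>0$ it reduces to $g^{p^2-1}$, which has degree $(p^2-1)u$. It does not reduce to $1$, because $g$ vanishes on the host rack.

These high-degree terms cancel for all $\eta$ in a basis only if $\gamma_j=0$ for every even $j>0$. That is impossible when $\ell$ is even, since $\gamma_\ell=1$. So even in the true case $p=m=2$, where $\ell=t/2$, the original argument fails for every $V$ when $4\mid t$. Section 2.4 covers all even $t$.

## References

1. Z. Chen and A. Barg, *Explicit constructions of MSR codes for clustered distributed storage: the rack-aware storage model*, arXiv:1901.04419.
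2. H. Dau and O. Milenkovic, *Optimal repair schemes for some families of full-length Reed–Solomon codes*, Proc. IEEE ISIT, 2017.
3. A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright and K. Ramchandran, *Network coding for distributed storage systems*, IEEE Trans. Inf. Theory 56 (2010).
4. W. Fang, J. Qiu, S.-T. Xia and F.-W. Fu, *The minimum subpacketization of Reed–Solomon codes with linear repair achieving the cut-set bound*, arXiv:2610.37522.
5. V. Guruswami and M. Wootters, *Repairing Reed–Solomon codes*, IEEE Trans. Inf. Theory 63 (2017); arXiv:1509.04764.
6. H. Hou, P. P. C. Lee, K. W. Shum and Y. Hu, *Rack-aware regenerating codes for data centers*, IEEE Trans. Inf. Theory 65 (2019).
7. L. Jin, G. Luo and C. Xing, *Optimal repairing schemes for Reed–Solomon codes with alphabet sizes linear in lengths under the rack-aware model*, arXiv:1911.08016.
8. Y. Li, *Minimum extension degrees for Reed–Solomon codes: exact values and a quadratic transition*, arXiv:2610.34377.
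9. R. Lidl and H. Niederreiter, *Finite Fields*, 2nd ed., Cambridge University Press, 1997.
10. J. Qiu, W. Fang, S.-T. Xia and F.-W. Fu, *Reed–Solomon codes with optimal repair bandwidth: a basis-transformation approach*, arXiv:2601.10685.
11. I. Tamo and A. Barg, *A family of optimal locally recoverable codes*, IEEE Trans. Inf. Theory 60 (2014).
12. I. Tamo, M. Ye and A. Barg, *Optimal repair of Reed–Solomon codes: achieving the cut-set bound*, Proc. IEEE FOCS, 2017; arXiv:1706.00112.
13. Y. Yang, H. Cai and X. Tang, *A transformation of repairing Reed–Solomon codes from rack-aware storage model to homogeneous storage model*, arXiv:2401.11390.
14. M. Ye and A. Barg, *Explicit constructions of high-rate MDS array codes with optimal repair bandwidth*, IEEE Trans. Inf. Theory 63 (2017).
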